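\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A note on quotients of factorials modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be a prime, $0<L+1<L+N<p$, and let $\cA$ be the set of residues
$n!\pmod p$ with $L<n\le L+N$. We give a short proof, using only linear
algebra and B\'ezout's theorem, that
$$
|\cA/\cA|\gg \min\{N^{8/7},\,(pN)^{1/2}\}.
$$
This contains the bound $|\cA/\cA|\gg N\log(p/N)$ for
$p^{1/2+\varepsilon}<N<0.1p$, which Garaev and Hern\'andez derived from
Bombieri's estimate for exponential sums along curves.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and $L,N$ are integers such that
$0<L+1<L+N<p$. Put
$$
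\cA=\cA(L,N)=\{n!\!\!\pmod p:\ L+1\le n\le L+N\}.
$$
The quotient set $\cA/\cA$ contains $1$ and the residues $n=n!/(n-1)!$
with $L+2\le n\le L+N$, so that
\begin{equation}
\label{eqn:trivial}
|\cA|^2\ge|\cA/\cA|\ge N.
\end{equation}
For the full interval one expects $|\cA(0,p-1)|\sim(1-e^{-1})p$,
see~\cite[F11]{Guy}, and Hu~\cite{Hu} has recently shown that
$|\cA(0,p-1)|\gg p^{8/15}$.

For shorter intervals, Klurman and Munsch~\cite{KM} gained a constant
factor over $|\cA|\ge N^{1/2}$. Garaev and
Hern\'andez~\cite[Theorem~1]{GH} then proved that
\begin{equation}
\label{eqn:GH}
|\cA/\cA|>c_0N\log(p/N)\qquad\text{for }\ p^{1/2+\varepsilon}<N<0.1p,
\end{equation}
where $c_0=c_0(\varepsilon)>0$. Grebennikov, Sagdeev, Semchankau and
Vasilevskii~\cite{GSSV} replaced the logarithm by a power. Both proofs
rest on the exponential sum estimate of Bombieri~\cite{Bom} and Chalk and
Smith~\cite{ChS}, and through it on the Riemann hypothesis for curves
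over finite fields.

The purpose of this note is to prove~\eqref{eqn:GH} without that theory.
We use no exponential sums and no incidence theorem, and we quote only
B\'ezout's theorem for plane curves. The argument gives a stronger bound,
with no restriction on $N$.

\begin{theorem}
\label{thm:main}
For all $p,L,N$ as above,
$$
|\cA/\cA|>\frac{N}{180}\,\min\bigl\{N^{1/7},\,(p/N)^{1/2}\bigr\}.
$$
\end{theorem}

If $N>p^{1/2}$, then $N>p/N>1$, and the minimum is at least
$(p/N)^{1/7}>\frac17\log(p/N)$. Hence Theorem~\ref{thm:main}
gives~\eqref{eqn:GH} in the whole range $p^{1/2}<N<p$, with the absolute
constant $c_0=1/1260$. By~\eqref{eqn:trivial} it also gives
$|\cA|\gg(N\log(p/N))^{1/2}$ in that range.

As in~\cite{GH}, we reduce the problem to counting points in a box on the
curves $P_j(x)=P_k(y)$, where $P_j(x)$ is a product of $j$ consecutive
integers. As in~\cite{GSSV}, we include the case $j=k$ and use the
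Cauchy--Schwarz inequality. The difference is that we count the points
with one auxiliary polynomial, in the manner of Stepanov~\cite{St}. The
coefficients of this polynomial vary along the curve. This device is
modelled on the slope variable in Lewko's proof~\cite{Lew} of the
Szemer\'edi--Trotter theorem in arbitrary fields (a similar estimate was
found independently by Miao and Xie~\cite{MX}), and on the hidden
derivatives of Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ}.
Lewko's method has been extended to algebraic families of curves by
Le Quang-Ham~\cite{LQH}; see Section~\ref{sec:remarks}.

\section{Lemmas}

Let $\K$ be an algebraic closure of $\F_p$. We write
$[H]=\{1,\ldots,H\}$ and identify integers with their images in $\K$.

Let $f\in\K[x,y]$ be irreducible of degree $d$. B\'ezout's theorem states
that a polynomial $g$ not divisible by $f$ has at most $d\deg g$ zeros on
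the curve $f=0$, counted with multiplicity. At a nonsingular point the
multiplicity is the order of $g$ with respect to a local parameter;
see~\cite[\S\S3.2, 3.3, 5.3]{Ful}. We restate this in terms of the
derivation along the curve,
$$
\partial=f_y\frac{\partial}{\partial x}-f_x\frac{\partial}{\partial y}.
$$
Since $\partial f=0$, it acts on the integral domain $R=\K[x,y]/(f)$ and
on its local rings.

\begin{lemma}
\label{lem:Bezout}
Let $d<p$ and $1\le s\le p$. If $g\in\K[x,y]$ is not divisible by $f$,
then the system
$$
f=g=\partial g=\ldots=\partial^{s-1}g=0
$$
has at most $d^2+(d\deg g)/s$ solutions in $\K^2$.
\end{lemma}

\begin{proof}
As $d<p$, one of $f_x,f_y$ is a nonzero polynomial of degree less than
$d$, so the curve has at most $d^2$ singular points. Let $z=(x_0,y_0)$ be
a nonsingular solution, say with $f_y(z)\ne0$. Then $x-x_0$ is a local
parameter, and $g=(x-x_0)^eU$ with $U$ a unit of the local ring. We have
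$(\partial^eg)(z)=e!\,f_y(z)^eU(z)$, which is nonzero if $e<p$. Therefore
$e\ge s$, and B\'ezout's theorem gives the result.
\end{proof}

The next lemma is a form of Casorati's classical criterion for linear
independence. It will show that the auxiliary polynomial does not vanish,
much as generalized Wronskians do in Roth's lemma~\cite{Roth}.

\begin{lemma}
\label{lem:Cas}
Let $F_1,\ldots,F_n\in\K[u,v]$ be linearly independent over $\K$ and of
degree less than $p$ in each variable. Then there are integers
$0\le a_i,b_i<n$ such that
$$
\Delta(u,v)=\det\bigl(F_j(u+a_i,v+b_i)\bigr)_{1\le i,j\le n}
$$
is a nonzero polynomial.
\end{lemma}

\begin{proof}
Let $V_k$ be the span over $\K(u,v)$ of the vectors
$$
\bigl(F_1(u+a,v+b),\ldots,F_n(u+a,v+b)\bigr),\qquad 0\le a,b\le k.
$$
These spaces are nested and $1\le\dim V_k\le n$, so $V_k=V_{k+1}$ for some
$k<n$. This $V_k$ is stable under the substitutions $u\mapsto u+1$ and
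$v\mapsto v+1$, and hence contains the above vectors for all
$a,b\in\F_p$. These $p^2$ vectors have rank $n$ already at $u=v=0$,
because a nonzero polynomial of degree less than $p$ in each variable
cannot vanish on all of $\F_p^2$. Thus $\dim V_k=n$.
\end{proof}

The following lemma replaces both Bombieri's estimate and the completion
of exponential sums.

\begin{lemma}
\label{lem:box}
Let $f\in\K[x,y]$ be irreducible of degree $d\ge2$, and let $m\ge d$ and
$H$ be integers with
$$
12dm^3<H,\qquad 6mH\le p.
$$
Then $f$ has at most $13dH/m$ zeros in $[H]^2$.
\end{lemma}

\begin{proof}
Put $s=m^2$, $r=ds$ and $D=6mH$. Let $R_t\subset R$ be the image of the
polynomials of degree less than $t$. For $t\ge d$,
$$
\frac{dt}{2}<\dim R_t=\binom{t+1}{2}-\binom{t-d+1}{2}\le dt.
$$
Extend $\partial$ to a derivation of $R[u,v]$ by setting
$\partial u=\partial x$ and $\partial v=\partial y$. Then $\partial$
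commutes with every substitution $(u,v)\mapsto(x+a,y+b)$, where
$a,b\in\K$.

\smallskip
\emph{The auxiliary polynomial.} We seek $F\in R[u,v]$, of degree less
than $D$ in each of $u,v$ and with coefficients in $R_r$, such that
\begin{equation}
\label{eqn:aux}
(\partial^iF)(a,b)=0\ \text{ in }R\qquad
\text{for all }a,b\in[3H],\quad 0\le i<s.
\end{equation}
Each application of $\partial$ raises the degree of the coefficients by
less than $d$, so the left-hand sides lie in $R_{2r}$.
Thus~\eqref{eqn:aux} is a system of at most $9H^2s\cdot2dr$ homogeneous
linear equations over $\K$. The number of unknowns is
$D^2\dim R_r>18H^2sdr$, so there is a solution $F\ne0$.

\smallskip
\emph{A nonzero substitution.} Write $F=\psi_1F_1+\ldots+\psi_nF_n$, where
$\psi_j\in R$, the polynomials $F_j\in\K[u,v]$ have degree less than $D$
in each variable, and $n$ is least possible. Then the $\psi_j$ are
nonzero, the $F_j$ are linearly independent over $\K$, and
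$$
n\le\dim R_r\le d^2m^2<H.
$$
Since $D\le p$, Lemma~\ref{lem:Cas} gives a determinant $\Delta\ne0$, and
$$
\deg\Delta<2Dn\le12d^2m^3H<dH^2.
$$
The $H^2$ irreducible polynomials $f(u-a,v-b)$ with $a,b\in[H]$ are
pairwise non-proportional. Indeed, otherwise the curve $f=0$ would be
invariant under a nonzero translation, so it would contain $p>d$ collinear
points, and hence a line. Their product has degree $dH^2$, so one of them
does not divide $\Delta$. For this pair $(a,b)$ the matrix
$$
\bigl(F_j(x+a+a_i,\,y+b+b_i)\bigr)_{1\le i,j\le n}
$$
has nonzero determinant in the domain $R$, and cannot annihilate the
vector $(\psi_1,\ldots,\psi_n)$. In other words,
$$
g=F(x+a',y+b')\ne0\ \text{ in }R\qquad\text{for some }a',b'\in[2H].
$$

\smallskip
\emph{Counting zeros.} Let $(x_0,y_0)\in[H]^2$ be a zero of $f$ and let
$0\le i<s$. At this point the function
$\partial^ig=(\partial^iF)(x+a',y+b')$ takes the same value as the element
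$(\partial^iF)(x_0+a',y_0+b')$ of $R$, which is zero by~\eqref{eqn:aux}.
Now $g$ is represented by a polynomial of degree less than $2D+r$, and
$d\le s<H<p$. By Lemma~\ref{lem:Bezout}, the number of such zeros is at
most
$$
d^2+\frac{d(2D+r)}{s}=2d^2+\frac{12dH}{m}\le\frac{13dH}{m},
$$
as claimed.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put
$$
T=\min\{N^{1/7},(p/N)^{1/2}\},\qquad M=\lfloor T/2\rfloor,\qquad
H=\lfloor N/2\rfloor.
$$
In view of~\eqref{eqn:trivial}, only the case $T\ge2$ needs proof. Then
$M>T/4$, $H\ge N/3$, and
\begin{equation}
\label{eqn:param}
12M^7\le\frac{12N}{128}<H,\qquad 6M^2H\le\frac{3p}{4}.
\end{equation}
For $j\in[M]$ let $P_j(x)=(x+L+1)\cdots(x+L+j)$. If $x\in[H]$, then
$x+j\le N$, so
$$
P_j(x)=\frac{(L+x+j)!}{(L+x)!}\in\cA/\cA.
$$
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}
\label{eqn:CS}
|\cA/\cA|\ge\frac{(MH)^2}{J},
\end{equation}
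where $J$ counts the solutions of
$$
P_j(x)\equiv P_k(y)\pmod p,\qquad j,k\in[M],\quad x,y\in[H].
$$
To bound $J$ we split $P_j(x)-P_k(y)$ into irreducible factors over $\K$.

A linear factor must involve $y$, so we may write it as
$y-\alpha x-\beta$. Then $P_j(x)=P_k(\alpha x+\beta)$ identically. Hence
$j=k$, and the map $x\mapsto\alpha x+\beta$ permutes the roots of $P_j$.
For $j\ge2$ the sum of the squared differences of these roots is
$j^2(j^2-1)/12$, which is nonzero in $\K$ because $j+1<p$. So
$\alpha=\pm1$, and the sum of the roots then determines $\beta$. For $j=1$
the only factor is $y-x$. Thus there are no linear factors when $j\ne k$,
and at most two distinct ones when $j=k$. Together they contribute at most
$2MH$ to $J$.

For each pair $(j,k)$, the degrees of the nonlinear factors add up to at
most $M$. By~\eqref{eqn:param}, Lemma~\ref{lem:box} applies to each of
them with $m=M^2$, so in total they have at most $13H/M$ zeros in $[H]^2$.
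Therefore
$$
J\le 2MH+M^2\cdot\frac{13H}{M}=15MH,
$$
and~\eqref{eqn:CS} gives $|\cA/\cA|\ge MH/15>NT/180$. \qed

\section{Remarks}
\label{sec:remarks}

For $p^{1/2}(\log p)^2\ll N\le p^{4/5}$, the bound of~\cite{GSSV} is
$$
|\cA/\cA|\gg N^{4/3}p^{-1/6}(\log p)^{-2/3}.
$$
Theorem~\ref{thm:main} is stronger in this range, and it gives
$|\cA/\cA|\gg N^{8/7}$ for all $N\le p^{7/9}$, including $N<p^{1/2}$. For
$N>p^{4/5+\varepsilon}$ it does not improve on~\cite{GSSV}.

For fixed $d$, the largest admissible $m$ in Lemma~\ref{lem:box} gives
$O_d(H^{2/3}+H^2/p)$ zeros. A point--curve bound of Szemer\'edi--Trotter
type, as studied in~\cite{LQH}, leads to an estimate of this shape when
applied to the translates of the curve, and we claim no novelty for that
case. Our application needs control of the dependence on $d$. The direct
proof is short because, for translates by the points of a box, the
non-vanishing step reduces to Lemma~\ref{lem:Cas}.

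In~\cite{GH}, the bound~\eqref{eqn:GH} is applied to represent every
nonzero residue as a product of seven factorials of small integers. That
deduction uses a separate estimate for multiplicative character sums, and
we leave it unchanged.

\end{document}
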